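\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Op}{Op}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Well-posedness of the linear KdV-type equation]{Necessary and sufficient conditions for the well-posedness of the linear KdV-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
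We consider $\dt u+\sum_{j\le3}a_j(t,x)\dx^ju=f$ on the line, with real coefficients and non-degenerate dispersion. For $a_3,a_2$ that are $C^1$ in time, we determine when the forward problem is well-posed in $H^s$ for all lower order coefficients: the integral of the anti-diffusion must be bounded above along approximate bicharacteristics. For a single equation with each $a_j$ of class $C^{2j/3}$ in time, the same bound along exact bicharacteristics is necessary and sufficient. Counterexamples show that none of the exponents $2$, $4/3$, $2/3$ can be lowered.
\end{abstract}
\maketitle

\section{Introduction}
We study the initial value problem
\begin{equation}\label{eq}
\begin{cases}\dt u+Lu=f&\text{on }(0,T]\times\R,\\ u(0,x)=u_0(x),\end{cases}
\qquad L=\sum_{j=0}^3a_j(t,x)\dx^j,
\end{equation}
with real coefficients and $a_3$ bounded away from zero.

A wave packet of frequency $\xi$ has velocity $-3a_3\xi^2$ and is amplified at the rate $a_2\xi^2$. Well-posedness depends on whether dispersion carries it out of the region $a_2>0$ soon enough. The case $a_2\le0$ goes back to Craig--Kappeler--Strauss \cite{CKS}. Akhunov \cite{Akh} proved well-posedness and local smoothing, for arbitrary $a_1,a_0$, when $\int_0^xa_2/|a_3|$ and its time derivative are bounded. He also proved ill-posedness when the integrals of $a_2/|a_3|$ over intervals are not bounded above at $t=0$. Molinet--Talhouk--Zaiter \cite{MTZ}, who treat a nonlinear equation, allow a non-positive term to be added to such an $a_2$. See \cite{AW} for the circle, \cite{AAW} for fully nonlinear equations and \cite{JO} for the mechanism of ill-posedness.

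For $a_3=1$ and complex coefficients independent of time, well-posedness in both time directions was characterized by Tarama \cite{Tar} and Mizuhara \cite{Mzh}; see \cite{Miz} for the Schr\"odinger equation and \cite{Kim} for higher orders. For time dependent coefficients, a necessary condition along rays for $H^\infty$ well-posedness is given in \cite{ABZ}. In that setting a gap remains between the conditions of \cite{Akh,MTZ}, and it contains both well-posed and ill-posed equations (Remark \ref{ex}).

Theorem \ref{T1} below gives the weakest condition on $(a_3,a_2)$ under which the conclusion of Akhunov's well-posedness theorem holds. It involves approximate bicharacteristics, because a coefficient $a_1$ that is only continuous in time can steer a wave packet. Theorems \ref{T2} and \ref{T3} find the time regularity at which exact bicharacteristics decide the well-posedness of a single equation.

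The gauge and the reduction to $L^2$ follow \cite{Akh}. Beyond times of order $1/|\xi|$ we use the familiar device of taking $x$ as the evolution variable. For Theorem \ref{T1} we then construct a positive phase space density that is transported along approximate bicharacteristics. For Theorem \ref{T2} we use wave packets in the manner of Marzuola--Metcalfe--Tataru \cite{MMT}. Their bounds on the first derivatives of the growth rate fail here, and a comparison of neighboring rays replaces them. Theorem \ref{T3} is similar in spirit to Cairo's counterexample to the Mizohata--Takeuchi conjecture \cite{Cai}, but rests on Bragg scattering.

Section 2 states the results. Section 3 proves well-posedness and Section 4 proves ill-posedness.

\section{Main results}
Let $\B^N$ be the space of functions on $\R$ with bounded continuous derivatives up to order $N$, and $\B=\bigcap_N\B^N$. We write $a\in C^\alpha\B$ if $a\in C^\alpha([0,T];\B^N)$ for all $N$. An unmarked norm is an $L^2$ norm, $\jap x=(1+x^2)^{1/2}$, and $P=\dt+L$. The assumptions are:
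\begin{description}
\item[(A1)] $\inf|a_3|>0$.
\item[(A2)] $a_3\in C^1\B$, \ $a_2\in C^0\B\cap C^1\B^0$, \ $a_1,a_0\in C^0\B$.
\item[(A2+)] $a_j\in C^{2j/3}\B$ for $0\le j\le3$.
\end{description}
(A1) and (A2) are the standing assumptions of \cite{Akh}, with one difference: we ask that $\dt a_3$ be smooth in $x$, whereas \cite{Akh} asks for one derivative.

We call \eqref{eq} \emph{well-posed in $H^s$} if every $(u_0,f)\in H^s\times L^1H^s$ gives a unique solution $u\in C^0H^s$, and
\begin{equation}\label{Hs}
\norm{u(t)}_{H^s}\le C\Big(\norm{u_0}_{H^s}+\int_0^t\norm f_{H^s}\Big),\qquad0\le t\le T .
\end{equation}

\begin{defn}
Let $0\le\kappa\le1$. A \textbf{$\kappa$-ray} is a $C^1$ curve $(x(t),\xi(t))$, $\xi\neq0$, on a compact subinterval of $[0,T]$, such that
\[
\dot x=-3a_3\xi^2,\qquad\dot\xi=(\dx a_3)\xi^3+\beta(t)\xi,\qquad|\beta|\le\kappa .
\]
Its \textbf{gain} is $\int a_2\xi^2\,dt=\frac13\int\frac{a_2}{|a_3|}|dx|$.
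\end{defn}
The $0$-rays are the bicharacteristics. Our condition is:
\begin{description}
\item[(M$_\kappa$)] There is $M<\infty$ such that every $\kappa$-ray has gain at most $M$.
\end{description}

\begin{thm}\label{T1}
Let $a_3,a_2$ satisfy (A1) and (A2). The following are equivalent.
\begin{enumerate}
\item[(i)] (M$_\kappa$) holds for some $\kappa>0$.
\item[(ii)] \eqref{eq} is well-posed in $H^s$ for all $s\in\R$ and all real $a_1,a_0\in C^0\B$.
\item[(iii)] For some $s$, \eqref{eq} is well-posed in $H^s$ for $a_0=0$ and all real $a_1\in C^0\B$.
\end{enumerate}
In that case, for every $\delta>\frac12$, the solutions satisfy
\begin{equation}\label{Sm}
\norm{\jap x^{-\delta}\dx u}_{L^2H^s}\le C(\norm{u_0}_{H^s}+\norm f_{L^1H^s}).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume (A1) and (A2+), and let $s\in\R$. Then \eqref{eq} is well-posed in $H^s$ if and only if (M$_0$) holds. In that case \eqref{Sm} holds as well.
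\end{thm}

\begin{thm}\label{T3}
Let $j\in\{1,2,3\}$. There are coefficients satisfying (A1), (A2) and (M$_0$), with $a_i\in C^{2i/3}\B$ for $i\ne j$ and $a_j\in C^\alpha\B$ for all $\alpha<2j/3$, such that \eqref{eq} is well-posed in no $H^s$.
\end{thm}

\begin{remark}\label{red}
Reflecting $x$, we assume $a_3>0$ from now on. Put $\rho=a_3^{1/3}$ and $\eta=\rho\xi$. The ray equations become
\begin{equation}\label{ray}
\dot x=-3\rho\eta^2,\qquad\dot\eta=(\dt\rho/\rho+\beta)\eta .
\end{equation}
So $\eta$ and $\xi$ change by bounded factors along a ray. Hence $\int(\dx a_3)\xi^2dt=[\log|\xi|]-\int\beta$ is bounded, and adding a multiple of $\dx a_3$ to $a_2$ preserves (M$_\kappa$).

Modulo an operator bounded on $L^2$, $\jap D^sL\jap D^{-s}$ is obtained from $L$ by adding $s\dx a_3$ to $a_2$ and $s\dx a_2+\binom s2\dx^2a_3$ to $a_1$ \cite{Akh}. The time reversed adjoint has the same rays, run backwards, and second order coefficient $a_2-3\dx a_3$. Both operations therefore preserve all our hypotheses. By Gronwall's inequality, the estimates behind Theorems \ref{T1} and \ref{T2} need only be proved or disproved for $s=0$ and $a_0=0$.
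\end{remark}

\begin{remark}\label{ex}
Letting $\xi\to\infty$ in (M$_0$) gives
\begin{equation}\label{F}
\sup_t\,\sup_{x<x'}\int_x^{x'}\frac{a_2}{a_3}(t,y)\,dy<\infty .
\end{equation}
If $a_2/a_3$ is independent of $t$, this is equivalent to every (M$_\kappa$). The hypotheses of \cite{Akh,MTZ} give $a_2/a_3\le\dx B$ with $B$ and $\dt B$ bounded. This bounds $\int(a_2/a_3)|dx|$ along \emph{all} curves moving to the left, so it implies (M$_1$).

For examples in between, take $a_3=1$ and
\[
a_2^\pm=\chi(x)x^{-1/2}\cos\Phi_\pm,\qquad\Phi_\pm=\sqrt x\pm t\log x,
\]
where $\chi$ is a cutoff to large $x$. All derivatives of $a_2^\pm$ are bounded, and so is $\int_0^xa_2^\pm$.

Along the ray $x=x_0-2t\sqrt{x_0}\log x_0$ we have $\Phi_+=\sqrt{x_0}+o(1)$. The gain is $\sim\frac23T\log x_0$ when $\cos\sqrt{x_0}=1$, so $a_2^+$ gives an ill-posed problem.

For $a_2^-$ the gain of a $1$-ray is
\[
\tfrac13\int\chi g\cos\Phi_-\,|d\Phi_-|,\qquad 1/g=\tfrac12-t/\sqrt x+\sqrt x\log x/|\dot x| .
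\]
Along the ray $\Phi_-$, $t/\sqrt x$ and $\sqrt x\log x$ are monotone, and $\log|\dot x|$ is Lipschitz. So $\chi g$ is bounded with bounded variation, (M$_1$) holds, and the problem is well-posed. Yet there is no $B$ as above. Indeed, a curve that alternately crosses a positive half-period quickly and rests for a time $\pi/\log x$ gains a multiple of $\log x$.
\end{remark}

\section{Well-posedness}
We treat two cases together. In \emph{case I} we assume (A2) and (M$_\kappa$) with $\kappa>0$. In \emph{case II} we assume (A2+) and (M$_0$). Throughout, $\la$ is large, $h=1/\la$, and $o(1)$ refers to $\la\to\infty$. The main step is an estimate at one frequency.

\begin{prop}\label{dy}
Fix $C_0>1$ and $\delta>\frac12$. Let $[t_0,t_1]\subset[0,T]$, and let $v\in C^1([t_0,t_1];L^2)$ have spatial spectrum in $[\la/C_0,C_0\la]$. For large $\la$,
\[
\norm{v(t_1)}+\la\norm{\jap x^{-\delta}v}_{L^2_{t,x}}\lesssim E:=\norm{v(t_0)}+\norm v_{L^2_{t,x}}+\norm{Pv}_{L^2_{t,x}} .
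\]
\end{prop}

We use the standard calculus in the classes $S(\mathsf g)$ of symbols all of whose derivatives are $O(\mathsf g)$ \cite[Chapters 4 and 8]{Zw}. In particular, symbols in $S(1)$ give bounded operators on $L^2$, and an invertible elliptic operator with symbol in $S(\mathsf g)$ has an inverse with symbol in $S(1/\mathsf g)$.

Extend the coefficients to $t\in\R$, preserving (A1) and their regularity, and constant in $t$ for large $|t|$. Let $a_j^\flat$ be the mollification of $a_j$ in $t$, with an even non-negative compactly supported kernel, at the scale
\[
\ell=h^2\ \text{ in case I},\qquad\ell=h^{3/2}\ \text{ in case II}.
\]
Define $L^\flat$ and $P^\flat$ accordingly. Then
\begin{equation}\label{mol}
\begin{aligned}
&\text{I:}&&\la^2(a_3-a_3^\flat),\ a_1-a_1^\flat=o(1)\text{ in }\B,\qquad|a_2-a_2^\flat|\lesssim h^2;\\
&\text{II:}&&a_j-a_j^\flat=O(h^j)\text{ in }\B .
\end{aligned}
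\end{equation}
By interpolation, $a_2\in C^{1/2}\B$. So in both cases, with $\theta=\la^2t$,
\begin{equation}\label{mol2}
a_2-a_2^\flat=O(h),\qquad\partial_\theta a_j^\flat=O(h^{j-1})\quad\text{in }\B\qquad(j=1,2,3),
\end{equation}
and all derivatives of $a_j^\flat$ in $(\theta,x)$ are bounded.

\begin{proof}[Proof of sufficiency in Theorems \ref{T1} and \ref{T2}, given Proposition \ref{dy}]
Let $l=a_3\xi^3$ and $l_2=(a_2^\flat-\frac32\dx a_3)\xi^2$. For $\xi\approx\la$ the Weyl symbol of $L$ is $-i(l-il_2)$ modulo order one. Choose a real $\chi\in C_c^\infty(0,\infty)$ with $\sum_\la\chi(h^3\,\cdot)^2=1$ on $(0,\infty)$, where $\la$ is dyadic. Put
\[
\pi_\la=\chi(h^3l)-ih^3l_2\,\chi'(h^3l).
\]
The terms of orders two and one in $\{l-il_2,\pi_\la\}$ cancel, and $\dt\pi_\la$ has order zero by \eqref{mol2}. Let $\Pi_\la$ be $\pi_\la^w$ followed by a cutoff to $\xi\approx\la$ that equals $1$ near the support of $\pi_\la$. Then $\Pi_\la$ and $[P,\Pi_\la]$ are uniformly of order zero and are localized to $\xi\approx\la$. Almost orthogonality and G\aa rding's inequality give, for real $u$,
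\[
\sum_{\la\ge\la_0}\big(\norm{\Pi_\la u}^2+\norm{[P,\Pi_\la]u}^2\big)\lesssim\norm u^2\lesssim\sum_{\la\ge\la_0}\norm{\Pi_\la u}^2+\norm u_{H^{-3}}^2 .
\]
Apply Proposition \ref{dy} to $\Pi_\la u$ and sum. Use the second inequality for $u(t_1)$ and for $\jap x^{-\delta}\dx u$, and bound $\norm{u(t_1)}_{H^{-3}}$ directly from the equation. For $u\in C^1H^\infty$, real and hence also complex, we obtain
\[
\norm{u(t_1)}+\norm{\jap x^{-\delta}\dx u}_{L^2_{t,x}}\lesssim\norm{u(t_0)}+\norm u_{L^2_{t,x}}+\norm{Pu}_{L^2_{t,x}} .
\]
Gronwall's inequality removes $\norm u_{L^2_{t,x}}$. By Remark \ref{red} the estimate holds in every $H^s$, and also backwards for the adjoint. This gives uniqueness. The usual duality argument gives solutions in $C^1H^\infty$ for $H^\infty$ data at any initial time. The propagators thus extend to a bounded strongly continuous family on $H^s$ that satisfies the smoothing estimate. Duhamel's formula and Minkowski's inequality yield \eqref{Hs} and \eqref{Sm}.
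\end{proof}

\subsection{Short times}
\begin{lem}\label{short}
If $[t',t'']\subset[t_0,t_1]$ has length at most $20h$, then
\[
\norm{v(t'')}+\la\norm{\jap x^{-\delta}v}_{L^2([t',t'']\times\R)}\lesssim\norm{v(t')}+E .
\]
\end{lem}
\begin{proof}
Let $A(x)=\int_0^x\frac{a_2}{3a_3}(t',y)\,dy$, and let $\tilde A$ be a mollification of the non-increasing Lipschitz function $\inf_{y\le x}A(y)$. By \eqref{F}, $B=A-\tilde A$ is bounded in $\B$, and $B'\ge A'$. Take $\psi'=\jap x^{-2\delta}$ and $g=a_3^{-1}e^{2B+\psi}$. Integration by parts gives
\[
\frac d{dt}\int g|v|^2=\int\big(2ga_2-3\dx(ga_3)\big)|\dx v|^2+O(\norm v^2+\norm v\norm{Pv}).
\]
The coefficient of $|\dx v|^2$ is at most $Ch-c\jap x^{-2\delta}$. By the spectral localization, $\norm{\dx v}\lesssim\la\norm v$ and $\la\norm{\jap x^{-\delta}v}\lesssim\norm{\jap x^{-\delta}\dx v}$. Now apply Gronwall's inequality.
\end{proof}

We may therefore assume $t_1-t_0>20h$. For $1\le c\le5$ set
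\[
I_c=[t_0+ch,t_1-ch],\qquad\mathfrak m_c=1_{I_c}(t)\big(\la1_{t\ge t_1-(12-c)h}+\la^2\jap x^{-2\delta}\big).
\]
By Lemma \ref{short}, started at $t_0$ and at a suitable point of $[t_1-7h,t_1-5h]$, it suffices to prove
\begin{equation}\label{goal}
\iint\mathfrak m_5|v|^2\,dt\,dx\lesssim E^2 .
\end{equation}

\subsection{Reduction to an evolution in $x$}
In this subsection $\Op$ is the left semiclassical quantization in $(\theta,x)$, with $\tau$ and $\xi$ standing for $hD_\theta=h^3D_t$ and $hD_x$. Choose $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ near all values of $a_3^\flat\xi^3$ with $1/C_0\le\xi\le C_0$. Choose a compact interval $\mathcal K\subset(0,\infty)$ whose interior contains $\operatorname{supp}\chi_1$. Let $\nu(\tau)$ be smooth, positive, non-decreasing and constant near $\pm\infty$, with $\nu=\tau^{1/3}$ on $[1/C_1,C_1]$. We take $C_1$ so large that along any $1$-ray on which $(h\eta)^3$ meets $\mathcal K$, it stays in $[2/C_1,C_1/2]$.

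Put $\mu=i\la\nu(hD_\theta)$, so that $\dt=-\mu^3$ for $\tau\in[1/C_1,C_1]$. Also put
\[
X=-h^2x,\qquad r=a_3^{-1/3},\qquad q=\frac{\la^2a_2}{3a_3},
\]
and define $r_\flat,q_\flat$ in the same way from the $a_j^\flat$.

\begin{lem}\label{fac}
We have $L^\flat-\mu^3=r_\flat^{-2}\cP_0Q+R_0$, where $\norm{R_0f}\lesssim\norm{\jap{hD_x}^2f}$ and
\[
\cP_0=\partial_X+i\Op(\la^3r_\flat\nu-\la k_1/\nu)-q_\flat .
\]
Here $k_1$ is a real smooth function of finitely many $\dx^na_j^\flat$. The operator $Q$ is elliptic in $\Op S(\jap\xi^2)$, with principal symbol $r_\flat^{-1}(\xi^2+r_\flat\nu\xi+r_\flat^2\nu^2)$.
\end{lem}
\begin{proof}
In this proof write $r$ for $r_\flat$, and let $\alpha_j=a_j^\flat/a_3^\flat$. For
\[
K=r\mu+k_0+k_1\mu^{-1},\qquad Q_1=K+\alpha_2,\qquad Q_2=\alpha_1+KQ_1-(\dx Q_1),
\]
we have exactly
\[
(\dx-K)(\dx^2+Q_1\dx+Q_2)=\dx^3+\alpha_2\dx^2+\alpha_1\dx+(\dx Q_2)-KQ_2 .
\]
Take $k_0=\dx r/r-\alpha_2/3$. A term of degree $d\ge1$ in $\mu$ in $KQ_2-(\dx Q_2)$ involves only the $a_j^\flat$ with $j\ge d$. By \eqref{mol2}, these commute with $\nu(hD_\theta)^{\pm1}$ up to $O(h^d)$. So all powers of $\mu$ can be moved to the right with bounded error:
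\[
KQ_2-(\dx Q_2)=r^3\mu^3+(3r^2k_0+r^2\alpha_2-3r\dx r)\mu^2+(3r^2k_1+k')\mu+O(1).
\]
Here $k'$ is a real polynomial in $r,k_0,\alpha_1,\alpha_2$ and their $x$-derivatives. The $\mu^2$ term vanishes, and we set $k_1=-k'/3r^2$. Finally, $-\la^2(\dx-K)r=r\cP_0+O(1)$. The lemma follows with $Q=-h^2r^{-1}(\dx^2+Q_1\dx+Q_2)$.
\end{proof}

Let $\tilde v=\vartheta(t)v$, where $\vartheta$ is supported in $(t_0,t_1)$, equals $1$ on $I_1$, and $|\vartheta'|\lesssim\la$. Call $F$ \emph{admissible} if $\norm F_{L^2(\R^2)}\lesssim\la E$ and $\norm F_{L^2(I_c\times\R)}\lesssim_cE$ for each $c>1$. Then $P\tilde v$ is admissible. Operators in $\Op S(1)$ are $O(h^\infty)$ between time intervals at distance $\gtrsim h$, so they preserve admissibility. Below, $O(\cdot)$ for functions refers to $L^2(dt\,dx)$.

\begin{lem}\label{side}
There is $w\in C^1(\R_x;L^2_t)$ with
\[
w=Q\tilde v+O(hE),\qquad\tilde v=Q^{-1}w+O(hE),\qquad w=\chi_1(hD_\theta)w+O(hE),
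\]
such that $\cP w$ is admissible, where
\[
\cP=\partial_X+i\Op(p)-q_\flat,\qquad p=\la^3r_\flat\nu+\la b .
\]
The symbol $b(\theta,x,\tau)\in S(1)$ is real. In case I, $\partial_\theta b=o(1)$ in $S(1)$. In case II, $\cP=\cP_0$.
\end{lem}
\begin{proof}
By \eqref{mol}, $(P^\flat+i\la\Op(e))\tilde v$ is admissible. Here $e=0$ in case II. In case I, $e$ is $(a_1-a_1^\flat)\xi-\la^2(a_3-a_3^\flat)\xi^3$, cut off to a neighborhood of $[1/C_0,C_0]$ in $(0,\infty)$. It is $o(1)$ together with its $(x,\xi)$-derivatives, but it is rough in $\theta$.

We average $e$ along the flow of $Y=\partial_\theta-3a_3^\flat\xi^2\dx+(\dx a_3^\flat)\xi^3\partial_\xi$. For a real $\phi\in C_c^\infty$ of integral one, set
\[
\tilde e=\int\phi(\sigma)\,e\circ\exp(\sigma Y)\,d\sigma,\qquad n=-\int\phi(\sigma)\int_0^\sigma e\circ\exp(\sigma'Y)\,d\sigma'\,d\sigma .
\]
Then $Yn=e-\tilde e$. Taking $\theta+\sigma$ as the variable of integration shows that $\tilde e=o(1)$ with \emph{all} its derivatives. Let $v_1=(1+ih\Op(n))\tilde v$. Up to $O(h^\infty E)$ it has the same $\xi$-localization as $v$. Since $[P^\flat,\Op(n)]=\la^2\Op(Yn)+O(\la)$, the function $(P^\flat+i\la\Op(\tilde e))v_1$ is admissible.

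In particular $\Op(\tau-a_3^\flat\xi^3)v_1=O(hE)$. By division of symbols,
\begin{equation}\label{div}
\Op(g)v_1=O(hE)\quad\text{if $g\in S(\jap\xi^2)$ vanishes where $\tau=a_3^\flat\xi^3$ and $\xi$ is near $[1/C_0,C_0]$}.
\end{equation}
Put $v_2=\chi_1(hD_\theta)v_1$ and $w=Qv_2$. The three approximations follow from \eqref{div}. By \eqref{mol2}, the commutator of $P^\flat+i\la\Op(\tilde e)$ with $\chi_1(hD_\theta)$ maps $v_1$ to $O(E)$. Hence Lemma \ref{fac} shows that $\cP_0w+i\la r_\flat^2\Op(\tilde e)v_2$ is admissible.

On the set in \eqref{div} we have $\xi=r_\flat\nu$, and the principal symbol of $Q$ equals $3r_\flat\nu^2$. Therefore $r_\flat^2\Op(\tilde e)v_2=\Op(e_1)w+O(hE)$ with $e_1=r_\flat\tilde e(\theta,x,r_\flat\nu)/3\nu^2$. Take $b=e_1-k_1/\nu$.
\end{proof}

\subsection{Transport in phase space}
Write $t=\ell y$, and let $\zeta$ be the ordinary dual variable of $y$, so that $\tau=h^3\zeta/\ell$. We now use the measure $dX\,dy$, which multiplies all space-time norms by one constant, and we rescale $E$ by the same constant. For $z=(y,\zeta)$ let
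\[
f_z(\sigma)=e^{-i\zeta\sigma}f(y+\sigma),\qquad D=D_\sigma .
\]
Put $r'=\dt r_\flat$ in case I and $r'=\dt r$ in case II, and define
\[
Z=Z^y\partial_y+Z^\zeta\partial_\zeta=\ell^{-1}r\nu'(\tau)\partial_y-\la^3\ell\,r'\nu(\tau)\partial_\zeta .
\]
The divergence of $Z$ is bounded, and it vanishes in case II. The trajectories of $\partial_X+Z$ satisfy
\begin{equation}\label{traj}
dt/dX=r\nu',\qquad d\tau/dX=-r'\nu .
\end{equation}
Where $\nu=\tau^{1/3}$, these are the equations \eqref{ray} for $\eta=\la\nu$, with $\beta=o(1)$ in case I and $\beta=0$ in case II. There $dt/dX\approx1$, and the gain is $\int q\,dX$.

Let $F=\cP w$. From $\partial_yw_z=i(D+\zeta)w_z$ and $\partial_\zeta w_z=-i\sigma w_z$ we get
\[
(\partial_X+Z)w_z=F_z-i\big[p(y+\sigma,\zeta+D)-Z^y(D+\zeta)+Z^\zeta\sigma\big]w_z+q_\flat(y+\sigma)w_z .
\]
Taylor expansion at $z$ turns this into
\begin{equation}\label{tay}
(\partial_X+Z)w_z=F_z+(q-i\omega-\mathcal A-\mathcal R)w_z .
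\end{equation}
Here $\omega(X,z)$ is a real number, the symbol of $\mathcal R$ is bounded in $S(\jap{(\sigma,\sigma^*)}^3)$, where $\sigma^*$ is dual to $\sigma$, and $\mathcal A$ is as follows.

In case I, $\mathcal A=i\la(cD^2+U(\sigma))$, with $c=\frac12r_\flat\nu''$ and
\[
U(\sigma)=\chi_0(h\sigma)\,\nu\int_0^\sigma\big(r'(t+h^2\sigma')-r'(t)\big)\,d\sigma'+b(\theta+\sigma,x,\tau),
\]
where $\chi_0\in C_c^\infty$ equals $1$ near $0$. To see this, expand $\nu(\tau+h\sigma^*)$ to second order and freeze $\tau$ in $b$. Then use that $\la^2(r_\flat(t+h^2\sigma)-r(t))$ and $q_\flat(y+\sigma)-q(y)$ are $O(\jap\sigma)$. The part removed by $\chi_0$ is $O(\la|\sigma|)=O(\sigma^2)$. By uniform continuity of $\dt r$, we have $U'=o(1)$ in $\B$. Also $\partial_\zeta c$ and $\partial_\zeta U'$ are $O(h)$.

In case II, $\mathcal A=-(\partial_yq)\sigma$. Indeed, (A2+) and $\ell=h^{3/2}$ show that the following are bounded:
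\begin{itemize}
\item the $z$-derivatives of order at least two of $\la^3r_\flat\nu$ and of $q_\flat$;
\item the $z$-derivatives of order at least one of $\la b$;
\item $\nabla_z(\la^3(r-r_\flat)\nu)$, \ $q-q_\flat$ and $\partial_y(q-q_\flat)$.
\end{itemize}
In this case $Z$ is uniformly Lipschitz in $z$, and
\begin{equation}\label{qb}
|\partial_yq|\lesssim\la^{1/2},\qquad|q(y+d)-q(y)-d\,\partial_yq(y)|\lesssim|d|^{4/3}.
\end{equation}

For $R\ge1$ let $\cH_R=D^2+R^{-2}\jap{\sigma/R}$. This operator is positive and elliptic in $\Op S(\mathsf g)$, with $\mathsf g=\jap\sigma+\sigma^{*2}$. Set $\cN f(z)=\norm{\cH_1^{-10}f_z}$. Let $\Omega=\cH_R^{-24}$ in case I, and let $\Omega$ be the orthogonal projection on $e^{-\sigma^2/2}$ in case II.

\begin{lem}\label{tr}
Let $\mathcal D=(1+\la1_{t\le t_0+3h})(\cN w)^2+(\cN F)^2$. For a suitable fixed $R$ and large $\la$,
\[
\int_{\tau\in\mathcal K}\mathfrak m_3\,(\Omega w_z,w_z)\,dX\,dz\lesssim\int_{t\in I_2}\mathcal D\,dX\,dz .
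\]
\end{lem}
\begin{proof}
We find a function $\cW\ge(\Omega w_z,w_z)$ and a flow, with Jacobian $J$, for which
\begin{equation}\label{pt}
J\cW\lesssim\int_{t\in I_2}J\mathcal D\,dX
\end{equation}
at each point with $t\in I_3$, $\tau\in\mathcal K$. The integral is over the trajectory through that point, and this piece of trajectory will be a ray. Along it $\int\mathfrak m_3\,dX\lesssim1$. So the lemma follows on multiplying \eqref{pt} by $\mathfrak m_3$, integrating in $X$, and then integrating over the trajectories.

\emph{Case I.} For real $V$ with $V'\in\B$, let $\Omega_V$ have the kernel
\[
\frac{V(\sigma)-V(\sigma')}{\sigma-\sigma'}\,\Omega(\sigma,\sigma').
\]
It is self-adjoint, and $[V,\Omega]=[\sigma,\Omega_V]$. All derivatives of the divided difference are bounded, so $\Omega_V\in\Op S(\mathsf g^{-24})$. Hence $\cH_R^{12}\Omega_V\cH_R^{12}$ is bounded. That is, for some $N$,
\begin{equation}\label{dom}
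|(\Omega_Vf,f)|\le C_R\norm{V'}_{\B^N}(\Omega f,f).
\end{equation}
For $V=R^{-2}\jap{\sigma/R}$, dilation to $R=1$ shows that the whole factor in front of $(\Omega f,f)$ can be replaced by $CR^{-3}$.

Since $\Omega$ commutes with $\cH_R$, we have $[cD^2+U,\Omega]=[V,\Omega]$ with $V=U-cR^{-2}\jap{\sigma/R}$. Using $\partial_\zeta w_z=-i\sigma w_z$ and $\partial_\zeta V'=O(h)$, we find
\[
([\mathcal A,\Omega]w_z,w_z)=\la(i[\sigma,\Omega_V]w_z,w_z)=\la\,\partial_\zeta(\Omega_Vw_z,w_z)+O((\cN w)^2).
\]
Define
\[
\cW=(\Omega w_z,w_z)+\eps e^{-X^2-|z|^2},\qquad\gamma=-(\Omega_Vw_z,w_z)/\cW .
\]
The $\eps$ term only prevents division by zero. Its contributions below tend to zero in $L^1$ as $\eps\to0$, and we include them in $\mathcal D$. The operator $\cH_1^{10}\Omega\mathcal R\cH_1^{10}$ is bounded, so \eqref{tay} gives the continuity equation
\begin{equation}\label{cont}
(\partial_X+Z)\cW+\partial_\zeta(\la\gamma\cW)=2q\cW+O\big((\cN w)^2+(\cN F)^2\big).
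\end{equation}
By \eqref{dom}, $|\gamma|\le CR^{-3}+o(1)$. The field $Z+\la\gamma\partial_\zeta$ is bounded, continuous and $C^1$ in $z$, so it has a global flow. The extra term adds $\gamma$ to $d\tau/dX$ in \eqref{traj}. Choose first $R$ and then $\la$ large. The pieces of trajectories in question are then $\kappa$-rays, and $\int q\,dX\le M$ on every subinterval. Integrating \eqref{cont} gives, for $X_0<X_1$,
\[
(J\cW)(X_1)\lesssim(J\cW)(X_0)+\int_{X_0}^{X_1}J\mathcal D\,dX .
\]
Average over the $X_0$ with $t\in[t_0+2h,t_0+3h]$ and use $(\Omega w_z,w_z)\lesssim(\cN w)^2$. This proves \eqref{pt}.

\emph{Case II.} We take $\cW=(\Omega w_z,w_z)$ and the flow of $Z$, so $J=1$. Follow the trajectory backwards from the given point $X_1$, as long as $t\in I_2$ and $X\ge X_1-\eps_0$. Here $\eps_0$ is a small constant. Put
\[
G(X)=\int_X^{X_1}q,\qquad G_1(X)=\int_X^{X_1}\partial_yq .
\]
We claim that
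\begin{equation}\label{gl}
G(X)+G_1(X)^2\le2M+1 .
\end{equation}
Let $|G_1|$ attain its maximum over $[X,X_1]$ at $X'$, and put $g=G_1(X')$. By \eqref{qb}, $|g|\lesssim\eps_0\la^{1/2}$. Consider the trajectory obtained by shifting $y$ by $2g$ at $X'$, and let $d$ be the difference of the two $y$ components. As $Z$ is Lipschitz, $|d|+|\dot d|\lesssim|g|$ on $[X',X_1]$. Thus $t$ and $\tau$ are shifted by $O(\eps_0h)$, and the new trajectory is also a $0$-ray within $[0,T]$. By (M$_0$), \eqref{qb} and integration by parts,
\begin{align*}
M&\ge G(X')+\int_{X'}^{X_1}d\,\partial_yq-C\eps_0|g|^{4/3}\\
&=G(X')+2g^2+\int_{X'}^{X_1}G_1\dot d-C\eps_0|g|^{4/3}\ \ge\ G(X')+g^2-1 .
\end{align*}
Since $G(X)\le G(X')+M$, this proves \eqref{gl}.

By \eqref{gl}, the functions
\[
\varphi=\exp(G+G_1\sigma-\sigma^2/2)=e^{G+G_1^2/2}e^{-(\sigma-G_1)^2/2}
\]
form a bounded set of Schwartz functions. They solve $\partial_X\varphi=-(q+\sigma\partial_yq)\varphi$. So \eqref{tay} gives, along the trajectory,
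\[
\Big|\Big(\frac d{dX}+i\omega\Big)(w_z,\varphi)\Big|\lesssim\cN w+\cN F .
\]
Multiply $(w_z,\varphi)$ by a cutoff that equals $1$ at $X_1$, vanishes at the other end, and has derivative $O(1+\la1_{t\le t_0+3h})$. Integration and the Cauchy--Schwarz inequality give \eqref{pt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dy}]
For $\Omega'=\Omega$ or $\Omega'=\cH_1^{-20}$, Plancherel's theorem gives
\[
\int(\Omega'f_z,f_z)\,d\zeta=2\pi\int\Omega'(\sigma,\sigma)|f(y+\sigma)|^2\,d\sigma,\qquad0<\Omega'(\sigma,\sigma)\lesssim\jap\sigma^{-19}.
\]
There is a similar formula for the $y$-integral in terms of $\hat f$. A time gap $h$ has length at least $\la^{1/2}$ in $y$, and a fixed gap in $\tau$ has length $\gtrsim\la$ in $\zeta$. So the tails across such gaps are negligible.

Lemma \ref{short} gives $\la\norm{\tilde v}^2_{L^2(t\le t_0+5h)}\lesssim E^2$. Together with Lemma \ref{side}, this shows $\int_{t\in I_2}\mathcal D\lesssim E^2$. The integral of $(\Omega w_z,w_z)$ over $\tau\notin\mathcal K$ is $O(h^2E^2)$, and $\mathfrak m_3\le2\la^2$. Lemma \ref{tr} therefore yields $\iint\mathfrak m_4|w|^2\lesssim E^2$. Finally $\tilde v=Q^{-1}w+O(hE)$ and $[Q^{-1},\jap x^{-\delta}]=O(h)$, which gives \eqref{goal}.
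\end{proof}

\section{Ill-posedness}
Applying \eqref{Hs} after a time cutoff that rises steeply near $t_0$, we see that well-posedness implies
\begin{equation}\label{E}
\norm{u(t_1)}_{H^s}\le C\Big(\norm{u(t_0)}_{H^s}+\int_{t_0}^{t_1}\norm{Pu}_{H^s}\Big)
\end{equation}
for all $0\le t_0<t_1\le T$ and $u\in C^1H^s\cap C^0H^{s+3}$. We contradict \eqref{E} by approximate solutions. Until Section \ref{sharp} we take $s=0$, as Remark \ref{red} allows.

\subsection{Wave packets along a ray}
Take a $\kappa$-ray on $[t_0,t_1]$ with $\eta(t_0)=\la$ large, and let $G(t)$ be its gain on $[t_0,t]$. Let $m=\dt\rho/\rho$, and let $\tilde m$ be its mollification in $t$ at the scale $h$. Then $\dt\tilde m=O(\la)$, and $m^\sharp=m-\tilde m$ is $o(1)$ in $\B$. Introduce the moving coordinate and the gauge
\[
z=\int_{x(t)}^x\frac{dx'}{\rho(t,x')},\qquad\Gamma=G(t)-\int_{x(t)}^x\frac{a_2}{3a_3}(t,x')\,dx' .
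\]
At fixed $x$ we have $\dt z=3\eta^2-\int_0^zm\,dz'$ and $\dt\Gamma=O(|z|)$. For $u=\rho e^\Gamma v(t,z)$ the second order term cancels:
\[
Pu=\rho e^\Gamma\Big[v_t+v_{zzz}+\Big(3\eta^2-\int_0^zm+b\Big)v_z+O(\jap z)v\Big],\qquad b=\frac{a_1-a_1^*}\rho .
\]
Here $a_1^*\in C^0\B$ depends only on $a_3$ and $a_2$, not on the ray.

Let $S=-\frac13\int_0^z(z-z')\tilde m\,dz'$. At fixed $z$ we have $\dt\tilde m=-3\eta^2\partial_z\tilde m+O(\la+|z|)$, so
\[
\dt S=\eta^2\Big(\int_0^z\tilde m-z\,\tilde m|_{z=0}\Big)+O(\la\jap z^3).
\]
With $\Theta=\eta z-2\int_{t_0}^t\eta^3+S/\eta$ and $u=\rho e^{\Gamma+i\Theta}\psi(t,z)$, we obtain
\begin{equation}\label{pk}
Pu=\rho e^{\Gamma+i\Theta}\Big[\psi_t+i\eta\big(3\psi_{zz}+(U+b)\psi\big)+O\Big(\jap z^C\sum_{n\le3}|\partial_z^n\psi|\Big)\Big],
\end{equation}
where $U=\beta z+z\,m^\sharp|_{z=0}-\int_0^zm^\sharp$. Thus $U_z=\beta+o(1)$ in $\B$.

\begin{lem}\label{LF}
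Under (A1) and (A2), \eqref{E} implies \eqref{F}.
\end{lem}
\begin{proof}
This is the argument of \cite{Akh}. Fix $t_0<T$ and $x<x'$. Take the $0$-ray from $x'$ to $x$ that starts at time $t_0$, and a fixed non-zero $\psi\in C_c^\infty(-1,1)$. Then $\norm{u(t)}\approx e^{G(t)}$ with uniform constants. As $\la\to\infty$, we have $t_1-t_0=O(h^2)$, $\norm{Pu}=O(\la)$ and $G(t_1)\to\int_x^{x'}\frac{a_2}{3a_3}(t_0,y)\,dy$. So \eqref{E} bounds this integral. The case $t_0=T$ follows by continuity.
\end{proof}

Hence we may assume \eqref{F} in both necessity proofs. In a time $10h$ a ray with $\eta\approx\la$ travels a distance $O(\la)$. Freezing $t$ in $a_2/a_3$ then shows that
\begin{equation}\label{inc}
\text{its gain over any time interval of length at most $10h$ is bounded above.}
\end{equation}
Also, if (M$_\kappa$) fails, there are $\kappa$-rays with $\xi>0$ whose gain is arbitrarily large, whose duration is arbitrarily short, and whose frequency is arbitrarily large. To see this, subdivide a ray with very large gain, and note that the gain is $O(\sup\xi^2)$. A ray with gain at least $A$ has a piece on which $G$ goes from $0$ to $A$ within $[0,A]$.

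\subsection{Steering a packet}
We want to choose $b$ in \eqref{pk} so that $\psi$ stays localized. The difficulty is that $U$ may grow linearly while $b$ must be bounded, so that a stationary well would leak. The next lemma removes the leak exactly.

\begin{lem}\label{trap}
Let $\tilde U(X,y)$ be real and continuous on $[0,X_1]\times\R$, with $|\tilde U_y|\le\frac13$. There are a real $V$ and a solution of
\begin{equation}\label{sch}
i\psi_X+\psi_{yy}+V\psi=0,
\end{equation}
both continuous with all their $y$-derivatives, such that
\[
|V-\tilde U|\le C,\qquad|\partial_y^{n+1}V|\le C_n,\qquad|\partial_y^n\psi|\le C_ne^{-|y|/3},\qquad\norm{\psi(X)}\ge1/C .
\]
The constants do not depend on $\tilde U$ or $X_1$.
\end{lem}
\begin{proof}
We use Madelung's form of \eqref{sch}. If $N_y>0$ and $\theta_y=-N_X/2N_y$, then $\sqrt{N_y}\,e^{i\theta}$ solves \eqref{sch} with the real potential
\[
V=\theta_X+\theta_y^2-(\sqrt{N_y})_{yy}/\sqrt{N_y}.
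\]
A \emph{junction} for a function $\vartheta(X)$ on an interval will mean a solution of \eqref{sch} with real $V$ that equals $1$ to the left and $e^{i\vartheta}$ to the right of a compact part of the open interval. We require absolute bounds on $\psi$, $V$ and each of their $y$-derivatives.

\emph{Step 1: a junction on $(0,1)$ when $\vartheta\in C^1$ and $\vartheta,\dot\vartheta$ have absolute bounds.} Fix a small non-zero real $g\in C_c^\infty(0,1)$ with $\int g=0$. Let $N(X,\cdot)$ be the inverse of
\[
\sigma\mapsto Y=\sigma+g(\sigma)\cos\alpha(X)+g'(\sigma)\sin\alpha(X).
\]
Then $\theta_y=\frac12\dot\alpha Y_\alpha$. The total increment of $\theta$ is $\frac12\dot\alpha\int Y_\alpha Y_\sigma\,d\sigma=\frac12\dot\alpha\int g'^2$. Take $\dot\alpha=2\vartheta/\int g'^2$ and $\theta=0$ on the left.

\emph{Step 2: a change of phase by $\pm2\pi$ in unit time.} The free solution $\psi_*=y\pm(y^2+2iX)$ has a non-degenerate zero at the origin. By its continuity equation there is $N_*$, vanishing at the origin, with $\partial_yN_*=|\psi_*|^2$ and $\partial_XN_*=-2\operatorname{Im}(\bar\psi_*\partial_y\psi_*)$. Choose a smooth $N$ that equals $N_*$ near the origin, equals $y$ off a compact subset of $(-\frac12,\frac12)^2$, and has $N_y>0$ except at the origin. To do so, join $N_*$ to $y$ monotonically for small $|X|$, and then take a convex combination with $y$ depending on $X$.

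For $X\ne0$ define $\psi=\sqrt{N_y}\,e^{i\theta}$, with $\theta=0$ on the left. This is smooth across $X=0$ for $y<0$. Near the origin $\psi/\psi_*$ is a unimodular function of $X$, which is smooth, as one sees at a fixed small $y<0$. So $\psi$ and its real potential extend smoothly across the origin, and then across the rest of $X=0$ by integration in $y$.

The result is a junction that equals $1$ for $|X|\ge\frac12$. Its only zero has degree $\pm1$. So its phase $\vartheta$ changes by $2\pi$ or by $-2\pi$, and both signs occur.

\emph{Step 3: a junction on $(0,2)$ when $\vartheta\in C^1$, $\vartheta(0)=0$ and $|\dot\vartheta|\le1$.} On $(1,2)$, perform Step 2 in each unit time interval. Call the accumulated phase $\vartheta_1$, and each time choose the sign of the current value of $\vartheta-\vartheta_1$. Then $\vartheta-\vartheta_1$ and its derivative have absolute bounds, so Step 1 applies to it. Multiply the two junctions. At each point one factor is locally independent of $y$, so the potentials add.

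\emph{Step 4.} For $j\in\mathbb Z$ let $\theta_j(X)=\int_0^X\tilde U(X',3j)\,dX'$. Let $\psi_j$ be the junction for $\theta_{j+1}-\theta_j$ on $(3j,3j+2)$, and let $V_j$ be its potential. Choose $\varphi>0$ with $\varphi=e^{-|j|}$ on $[3j,3j+2]$ and $(\log\varphi)'\in\B$. On $[3j,3j+3]$ set
\[
\psi=\varphi e^{i\theta_j}\psi_j,\qquad V=\dot\theta_j+V_j-\varphi''/\varphi .
\]
These pieces match smoothly and have the stated bounds.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{T1}]
Suppose (M$_\kappa$) fails for every $\kappa>0$. For each $n$ take a ray with $\kappa=\frac12n^{-3}$, gain at least $3n$, duration at most $\eps_n$ and very large frequency. The numbers $\eps_n\to0$ are fixed below. Along a subsequence the time intervals converge to a point $t_*$. Each ray contains two disjoint pieces of gain at least $n$, and we keep one that avoids $t_*$. After passing to a further subsequence, the time intervals have disjoint neighborhoods that shrink to $t_*$. Shorten each ray so that $G$ goes from $0$ to $n$ within $[0,n]$.

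On the $n$th ray we have $|U_z|\le n^{-3}$. Apply Lemma \ref{trap} with
\[
y=z/n,\qquad X=3n^{-2}\int_t^{t_1}\eta,\qquad\tilde U=n^2U/3 .
\]
With $b_n=3n^{-2}(V-\tilde U)$ we get $\psi_t+i\eta(3\psi_{zz}+(U+b_n)\psi)=0$. Moreover $b_n\to0$ in $\B$, uniformly in $t$. Cut $b_n$ off outside $|z|\le2\sqrt\la$, and extend it continuously in $t$ with support in the $n$th neighborhood, without increasing its bounds. Then
\[
a_1=a_1^*+\rho\sum_nb_n\in C^0\B .
\]
Use this $a_1$ in \eqref{pk}, with $\psi$ cut off smoothly to $|z|\le\sqrt\la$. The error of the cutoff is $O(h^\infty)$. For $t\in[t_0+h,t_1-h]$, each $x$ in the support equals $x(t')$ for some $t'$ with $|t-t'|\lesssim h^{3/2}$. Hence $\Gamma(t,x)=G(t')+O(h)\le n+1$. By \eqref{inc} and \eqref{pk},
\[
\norm{u(t_0+h)}\lesssim\sqrt n,\qquad\norm{u(t_1-h)}\gtrsim e^n\sqrt n,\qquad\norm{Pu(t)}\le C(n),
\]
where $C(n)$ does not depend on the ray. With $\eps_n\le1/C(n)$, this contradicts \eqref{E} for large $n$.
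\end{proof}

\subsection{Necessity in Theorem \ref{T2}}
We use the notation of case II in Section 3, with $1\in\mathcal K$. Neither Lemma \ref{fac} nor \eqref{tay} used (M$_0$). Suppose (M$_0$) fails. Choose $A$ large, then $\eps$ small, and then a ray of duration at most $\eps$, with $\la=\eta(t_0)$ large, on which $G$ goes from $0$ to $A$ within $[0,A]$.

Let $G_1=\int\partial_yq\,dX$, integrated from the start of the ray, and let $\Lambda=G+G_1^2/2$. End the ray at the first time $t_1$ at which $\Lambda=A$. Then $G_1^2\le2A$. By \eqref{inc} and \eqref{qb}, $\Lambda$ increases by at most a constant independent of $A$ in any time $10h$. Thus $t_1-t_0>10h$, and
\begin{equation}\label{ends}
\Lambda\le C\ \text{ for }t\le t_0+10h,\qquad\Lambda\ge A-C\ \text{ for }t\ge t_1-10h .
\end{equation}
Let $z(X)$ be the trajectory, and let $\vartheta(t(X))$ be the cutoff of Section 3.2. Define $w$ by
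\[
w_{z(X)}=\vartheta\,e^{-i\int\omega}\varphi,\qquad\varphi=e^{\Lambda}e^{-(\sigma-G_1)^2/2}.
\]
By \eqref{tay}, $(\cP_0w)_{z(X)}=e^{-i\int\omega}(\dot\vartheta\varphi+\vartheta\mathcal R\varphi)$. So $\norm w\le C_A$, and $\cP_0w$ is admissible with $E=C_A$. It follows that $(hD_x-r_\flat\nu(hD_\theta))w=O(hC_A)$. Hence $\norm{hD_xw}\le C_A$, and $w=\tilde\chi(hD_x)w+O(hC_A)$ for a fixed $\tilde\chi\in C_c^\infty$.

Put $u=Q^{-1}w$. Then $\norm{\jap{hD_x}^3u}\le C_A$, and $u$ is smooth in $t$ with values in $H^3$. Since $w$ is a Gaussian centered where $\nu=\tau^{1/3}$, we have $(\dt+\mu^3)u=O(h^\infty)$. Lemma \ref{fac} and \eqref{mol} give $\norm{Pu}_{L^2(t\in I_2)}\le C_A$. By \eqref{ends} and pseudolocality of $Q^{-1}$ and $\tilde\chi(hD_x)Q$,
\[
\la\norm u^2_{L^2(t_0+2h\le t\le t_0+3h)}\lesssim1,\qquad\la\norm u^2_{L^2(t_1-5h\le t\le t_1-2h)}\gtrsim e^{2A},
\]
with constants independent of $A$. Average \eqref{E} over initial and final times in these two layers. This gives $e^A\lesssim1+C_A\sqrt\eps$, a contradiction.\qed

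\subsection{Proof of Theorem \ref{T3}}\label{sharp}
We first build one block, on a given interval $I\subset(0,T)$ and for a given integer $N$. Let $y=(x+3\la^2t)/\sqrt{3\la}$. For real $W_1,W_2,W_3\in C_c^\infty(\operatorname{int}I\times\R_y)$, put
\[
a_3=1+\la^{-3}W_3,\qquad a_2=\la^{-2}W_2,\qquad a_1=-\la^{-1}W_1,\qquad a_0=0 .
\]
For a fixed smooth $w(t,y)$ of compact support, as $\la\to\infty$,
\begin{equation}\label{par}
P\big(e^{i(\la x+\la^3t)}w\big)=e^{i(\la x+\la^3t)}\big(w_t+iw_{yy}-(W_2+iW_1+iW_3)w+o(1)\big),
\end{equation}
with $o(1)$ in $C_c^\infty$. We also write $Y=y/k$, where $k$ is large and is chosen before $\la$.

\emph{The coefficients.} Fix $s_1<\dots<s_N$ inside $I$. In the $(t,Y)$ plane, take a broken line with slope $0$ before $s_1$ and slope $2n$ on the side that starts at $s_n$. On each of these $N$ sides choose an interior point. By convexity no three of the points are collinear.

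Let $W_0(t,Y)$ be a sum of $N$ bumps $\phi_n(t)\tilde\phi_n(Y)$ around these points. Here $\phi_n\ge0$, $\int\phi_n=1$, $0\le\tilde\phi_n\le1$, and $\tilde\phi_n=1$ near the part of the broken line over $\operatorname{supp}\phi_n$. Take the supports so small that a graph whose slope varies by less than some $c>0$ meets at most two of them.

Let $g_n\ge0$ be smooth pulses near $s_n$ with $\int g_n=\pi/2$, and let $\chi\in C_c^\infty$ equal $1$ on a large interval. Set
\[
S_n=n^2k^2t-nky,\qquad\mathcal G=2\chi(Y)\sum_{n=1}^Ng_n(t)\cos(S_n-S_{n-1}),\qquad W_i=\delta_{i2}W_0+\delta_{ij}\mathcal G .
\]

\emph{Growth.} Let $\varsigma=1$ if $j=2$, and $\varsigma=\sqrt{-1}$ otherwise. With $g_0=g_{N+1}=0$, solve the hyperbolic system
\[
(\dt+2n\partial_Y-W_0)\alpha_n=\varsigma(g_n\alpha_{n-1}+g_{n+1}\alpha_{n+1}),\qquad0\le n\le N .
\]
Initially $\alpha_0$ is a narrow bump on the broken line and the other $\alpha_n$ vanish. By finite speed of propagation we may assume $\chi=1$ on the support of the solution.

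As the pulses shrink, the $n$th one acts in the limit by the matrix $\exp\big(\frac{\pi\varsigma}2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\big)$ on $(\alpha_{n-1},\alpha_n)$. Before it $\alpha_n=0$, so after it $\alpha_n$ is $\sinh(\pi\varsigma/2)$ times the incoming $\alpha_{n-1}$. This factor has modulus at least $1$. Then $\alpha_n$ follows the next side and is multiplied by $e$. We can therefore fix short pulses such that the final $\norm{\alpha_N}$ is at least $e^N/2$ times the initial $\norm{\alpha_0}$.

Insert $w=\sum\alpha_ne^{iS_n}$ in the right side of \eqref{par}. Apart from $O(k^{-2})$, only terms $\alpha(t,Y)e^{idk^2t}e^{iS_n}$ remain, with $n\in\mathbb Z$ and non-zero integers $d$. Subtract these terms, divided by $idk^2$, from $w$. The error is then $O(k^{-2})$. The modes become orthogonal as $k\to\infty$. Moreover, the $H^s$ norms of the functions in \eqref{par} are asymptotic to $\la^s$ times their $L^2$ norms. So for large $k$, and then large $\la$, the constant in \eqref{E} on $I$ is at least $e^N/4$ for all $|s|\le N$.

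\emph{Gains.} By \eqref{ray}, $|\xi|$ is constant on $I$ up to a factor $1+o(1)$ along any $0$-ray. If $|\xi|\notin[\la/2,2\la]$ somewhere, then $|\dot y|\gtrsim\max(\xi^2,\la^2)/\sqrt\la$, and the gain is $o(1)$.

For the other rays,
\[
\dot y=\sqrt{3/\la}\,(\la^2-a_3\xi^2),\qquad\ddot y=-\sqrt{3/\la}\,\big(\xi^2\dt a_3-\xi^4a_3\dx a_3\big),
\]
so $\ddot y$ is bounded independently of $\la$. If $|\dot y|$ exceeds a large constant somewhere, it is large throughout, and the gain is at most $1$. Otherwise $\xi^2/\la^2\to1$, the gain is $\int W_2\,dt+o(1)$, and $\ddot y=-2\partial_yW_3+o(1)$.

If $j\neq3$, the ray is straight. If $j=3$, then during the $n$th pulse
\[
\frac d{dt}\Big[\tfrac12\big(\dot y-(2n-1)k\big)^2+2\mathcal G\Big]=2\big(\dt+(2n-1)k\partial_y\big)\mathcal G+o(1),
\]
which is bounded independently of $k$. So $\dot y$ varies by $O(1)$, and $\dot Y$ by $O(1/k)$. In all cases the ray meets at most two bumps, and $\int W_0\,dt\le2$.

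For $j=2$ we must add $\int\mathcal G\,dt$. Along the ray the $n$th phase has derivative $k^2(2n-1-\dot Y)$. At most one $n$ has $|2n-1-\dot Y|<1$, and it contributes at most $\pi$. The others contribute $O(k^{-2})$ by integration by parts. Thus every gain in the block is at most $7$.

\emph{Regularity and summation.} The function $\la^{-j}\mathcal G$ is $O(\la^{3\alpha/2-j})$ in $C^\alpha\B$. The function $\la^{-2}W_0$ is $O(k^{-4/3})+o(1)$ in $C^{4/3}\B$. Place the blocks $N=2,3,\dots$ on disjoint intervals. Choose $k_N$, and then $\la_N\ge2\la_{N-1}$, so large that three quantities are at most $2^{-N}$: the norm of $\la^{-j}\mathcal G$ in $C^{2j/3-1/N}\B^N$, the norm of $\la^{-2}W_0$ in $C^{4/3}\B^N$, and the gain of the rays that leave $\la_N/2\le|\xi|\le2\la_N$.

The summed coefficients satisfy (A1) and (A2), and have the stated regularity. Along a ray $|\xi|$ changes by a bounded factor, so it meets boundedly many of the ranges $[\la_N/2,2\la_N]$. Hence (M$_0$) holds, while \eqref{E} fails for every $s$.\qed

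\end{document}
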